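\documentclass[prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\TT}{\mathbb T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\begin{document}

\title{Removing the finite size corrections of Hubbard clusters to any order in the interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The grand-canonical integration over boundary conditions has no finite size corrections at $U=0$, but in general it errs at first order in $U$. We show that matrix-valued twists with signed weights make the corrections vanish identically through any prescribed order $U^n$, in every dimension and at every positive temperature. Clusters of $2n$ sites suffice, and the weights do not depend on the parameters of the model. Only $n$ orbitals per spin need to be kept, which is optimal. Positive weights cannot go beyond first order. The term added to the usual twist average on an $L^d$ cluster is $O(t/L^2)$, uniformly in $U$ and $T$. For $n=2$ we give a closed formula whose only extra ingredient is a two-site cluster.
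\end{abstract}
\maketitle

\section*{Introduction}

Exact diagonalization solves the Hubbard model on a cluster of $N_s$ sites at a cost exponential in $N_s$. Its accuracy is therefore set by the finite size corrections. Gros \cite{gros92,gros96} showed that these are much reduced when the grand potential is averaged over twists. This {\it integration over boundary conditions} (IBC) has one exact property: the corrections vanish identically at $U=0$. For $U\ne0$ two obstacles remain.

\begin{enumerate}
\item Both spin species see the same twist, so their densities fluctuate together. This gives an error of first order in $U$.
\item A twist shifts all momenta equally, so the momentum transfers stay on the cluster grid. This gives an error of second order.
\end{enumerate}

Twist averaging has since become standard \cite{lin01}, and the second obstacle is known as the two-particle finite size effect \cite{chiesa06,iskakov22}. Later cluster schemes keep the same order of exactness. Sorella's modified boundary conditions \cite{sorella15} are designed to be exact at $U=0$. The momentum-mixing Hatsugai--Kohmoto model \cite{mai26} is equivalent to the IBC, and Manning-Coe and Bradlyn \cite{manning26} have generalized it to other sets of cluster momenta, with positive weights. Staggered meshes \cite{xing21} reduce the error of second-order perturbation theory without removing it. Numerical linked-cluster expansions \cite{rigol06,iyer15} reach a high order in the hopping $t$, but they are not exact even at $U=0$. We know of no average over clusters of bounded size that is exact beyond $U=0$, apart from cases fixed by symmetry.

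Here we remove both obstacles, and their analogues at higher order. Clusters of at most $N_s$ sites can be made exact through $U^{\lfloor N_s/2\rfloor}$ (Theorem 1), and simultaneously through $t^{N_s}$ (Corollary 1). For ten sites in two dimensions these orders are $U^5$ and $t^{10}$, against $U^0$ and $t^7$ for the IBC. We also determine the limits of the method (Theorem 2).

Several ingredients have precedents. Averaging over momenta assigned to the orbitals of a small system goes back to the quenched Eguchi--Kawai model \cite{bhanot82} and the random dispersion approximation \cite{noack99}, both of which require a limit of large matrices. Flavour-dependent twists are used in lattice gauge theory \cite{cherman17}. Correcting a cluster result by the finite size error of a cheaper calculation is the idea of Ref.~\cite{kwee08}. Our graph sums are the traffic moments of Male \cite{male20}, and Lemma 1 is an analogue, for orthonormal vectors, of the linear independence of graph homomorphism counts \cite{lovasz12}.

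\section*{matrix boundary conditions}

Let $\TT=(\mathbb R/2\pi\mathbb Z)^d$ be the Brillouin zone, with integrals normalized to one. The dispersions $\epsilon_\up,\epsilon_\dn$ are real trigonometric polynomials on $\TT$. Nearest-neighbour hopping means $\epsilon_\sigma=-2t\sum_i\cos k_i$ with $t>0$. We set $\beta=1/T$ and write $f$ for the grand potential per site of the Hubbard model on $\mathbb Z^d$.

A {\it boundary condition} $B$ on $N$ sites consists, for each spin $\sigma$, of an orthonormal basis of orbitals $u_{\sigma j}\in\mathbb C^N$ and of momenta $k_{\sigma j}\in\TT$. For a function $\varphi$ on $\TT$ put
\[
\varphi(K_\sigma)=\sum_{j=1}^N\varphi(k_{\sigma j})\,u_{\sigma j}u_{\sigma j}^\dagger .
\]
The matrices $e^{iK_\sigma\cdot r}$ form a unitary representation of the lattice translations, so $B$ is a matrix-valued twist. It defines the Hubbard cluster
\begin{equation}
H_B=\sum_{x,y,\sigma}\epsilon_\sigma(K_\sigma)_{xy}\,c^\dagger_{x\sigma}c_{y\sigma}+U\sum_x n_{x\up}n_{x\dn},
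\qquad F(B)=-T\ln{\rm Tr}\,e^{-\beta(H_B-\mu\hat N)} .
\end{equation}
A {\it rule} is a finite real signed measure $\nu$ on boundary conditions of bounded size. It may not depend on $\epsilon_\sigma$, $U$, $T$ or $\mu$. Its estimate of $f$ is $\int F\,d\nu$. The rule is {\it exact through $U^n$} if this estimate and $f$ have the same Taylor coefficients at $U=0$ up to order $n$.

The IBC is an example. Take the torus $\mathbb Z^d/\Lambda$ with $N_s$ sites, and let $\Lambda^*\subset\TT$ be its grid of $N_s$ momenta. Give the plane wave $q\in\Lambda^*$ the momentum $\alpha+q$, and call this boundary condition $B_\alpha$. The IBC estimate is
\[
f_\Lambda=\frac1{N_s}\int d\alpha\,F(B_\alpha).
\]
We write $\ell$ for the smallest length $|r|=\sum_i|r_i|$ of a nonzero $r\in\Lambda$.

We shall need a reference label $*$ for orbitals that play no active role. Normally $*$ is the momentum $k=0$. In a variant, $*$ is an extra label with energy $+\infty$. The orbitals carrying it are then {\it deleted}: $H_B$ is compressed to the Fock space of the others.

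\medskip\noindent{\it Diagrams.}
A {\it graph} $\Gamma$ is a connected directed multigraph, with loops allowed, whose edges $e$ carry a spin $\sigma(e)$. At each vertex, as many edges of each spin enter as leave. The graph has {\it type} $(a,b)$ if it has $a$ up and $b$ down edges. Let $e$ run from $e_-$ to $e_+$. For bounded Borel functions $\varphi_e$ define
\begin{equation}
S_B(\Gamma,\varphi)=\sum_{x}\prod_e\varphi_e(K_{\sigma(e)})_{x(e_-),x(e_+)}
=\int\prod_e\varphi_e(k_e)\,dm^B_\Gamma(k),
\label{S}
\end{equation}
where $x$ runs over all maps from the vertices to the sites. Inserting the definition of $\varphi(K_\sigma)$ shows that $m^B_\Gamma$ is a finite sum of point masses. Integration against a rule $\nu$ gives $S_\nu$ and $m^\nu_\Gamma$.

Wick's theorem and the linked-cluster theorem give, for $T>0$,
\begin{equation}
F(B)=\sum_\sigma{\rm tr}\,F_0(\epsilon_\sigma(K_\sigma))
+\sum_{m\ge1}U^m\sum_{\Gamma}c_\Gamma\int_{[0,\beta]^m}d^m\tau\;S_B(\Gamma,\varphi^\tau).
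\label{wick}
\end{equation}
Here $F_0(\epsilon)=-T\ln(1+e^{-\beta(\epsilon-\mu)})$, and the first term is $S_B$ of a single loop. At order $m$ the sum runs over graphs of type $(m,m)$ with $m$ vertices, and $c_\Gamma$ does not depend on $B$. The edge functions are
\[
\varphi^\tau_e(k)=g\big(\epsilon_{\sigma(e)}(k),\tau_{e_-}-\tau_{e_+}\big),
\]
where $g$ is the free propagator of one level, $|g|\le1$. For deleted orbitals Eq.~(\ref{wick}) holds with $g=F_0=0$ at $*$.

Let $\cF(\Gamma)$ be the group of {\it flows}, that is, of edge momenta conserved at every vertex. The constant assignment $k_e=\alpha$ is a flow. Let $\cF_\Lambda(\Gamma)$ be the subgroup of flows of the form $k_e=\alpha+q_e$ with $q_e\in\Lambda^*$. Summing over $x$ in Eq.~(\ref{S}) shows that for the IBC, $m_\Gamma$ is the normalized Haar measure on $\cF_\Lambda(\Gamma)$. For the infinite lattice it is replaced by the normalized Haar measure $m^\infty_\Gamma$ on $\cF(\Gamma)$, which defines $S_\infty$.

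We use one known result on convergence \cite{pedra08,salmhofer09}.

\medskip\noindent
(W) {\it Fix $T>0$, $\mu$ and a Hermitian hopping of finite range. The grand potential per site of the $L^d$ torus is analytic and bounded in $U$, and in a complex change of the hopping amplitudes, on a polydisc around zero. The polydisc and the bound do not depend on $L$ or on the twist.}

\medskip\noindent
The twist does not affect the constants, because the twisted propagator is a sum of images of the infinite-lattice one, multiplied by phases. By Vitali's theorem, $f$ is analytic near $U=0$, with Taylor coefficients given by Eq.~(\ref{wick}) with $S_\infty$ in place of $S_B$. A rule is therefore exact through $U^n$ whenever
\begin{equation}
S_\nu(\Gamma,\varphi)=S_\infty(\Gamma,\varphi)\quad\text{for all $\varphi$ and all $\Gamma$ of type $(a,b)$ with $a,b\le n$.}
\label{design}
\end{equation}

\section*{construction of the weights}

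Two operations on graphs preserve both $S_B$ and $S_\infty$.
\begin{enumerate}
\item[(R1)] An edge with $\varphi_e\equiv1$ may be contracted, or erased if it is a loop.
\item[(R2)] A vertex met only by one incoming edge $e$ and a different outgoing edge $e'$ may be removed. The two edges merge into one with function $\varphi_e\varphi_{e'}$.
\end{enumerate}
For $S_B$ these are the identities $1(K)=1$ and $\varphi(K)\varphi'(K)=(\varphi\varphi')(K)$. For $S_\infty$ they follow by integrating out $k_e$.

Call a graph {\it reduced} if (R2) does not apply. A reduced graph is a point, a single loop, or a graph in which each vertex has at least two incoming edges.

Fix $n\ge1$, $N=2n$, and a type $(a,b)$ with $a,b\le n$. Let $\cE$ be a fixed set of $a$ up and $b$ down edges, and let $\cG_{ab}$ be the set of reduced graphs with edge set $\cE$. Such a graph is a partition of the heads and tails of the edges into vertices. A {\it frame} is a family of vectors $u_e\in\mathbb C^N$, $e\in\cE$, which is orthonormal within each spin. Define
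\begin{equation}
w_\Gamma(u,\tilde u)=\prod_{v}\;\sum_{x=1}^N\;\prod_{e_-=v}u_e(x)\prod_{e_+=v}\tilde u_e(x),
\qquad w_\Gamma(u)=w_\Gamma(u,\bar u),
\label{w}
\end{equation}
where $v$ runs over the vertices. Thus $w_\Gamma(u)$ is the sum (\ref{S}) with the matrix $u_eu_e^\dagger$ on the edge $e$.

\medskip\noindent
{\bf Lemma 1.} {\it The functions $w_\Gamma$, $\Gamma\in\cG_{ab}$, are linearly independent on the set of frames.}

\medskip\noindent{\it Proof.}
For $a+b\le1$ there is one graph, and its function is a nonzero constant. Let $a+b\ge2$, and suppose that $Q=\sum_\Gamma\gamma_\Gamma w_\Gamma$ vanishes on frames. The polynomial $Q(u,\tilde u)$ is linear in each $u_e$ and in each $\tilde u_e$. Below, $\tilde u\cdot u$ is the bilinear product, and $e,e'$ have the same spin.

First, $Q=0$ whenever $\tilde u_e\cdot u_{e'}=\delta_{ee'}$. Such vectors are columns of an invertible matrix $M_\sigma$ and the corresponding rows of $M_\sigma^{-1}$. Write $M_\sigma=e^{X_\sigma}$. Then $Q$ is an entire function of $X_\up,X_\dn$ that vanishes when both are anti-Hermitian, so it vanishes identically. By homogeneity, $Q=0$ whenever $\tilde u_e\cdot u_{e'}=\eta\,\delta_{ee'}$ with $\eta\neq0$.

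Second, $Q=0$ whenever all $\tilde u_e\cdot u_{e'}=0$. For each spin, the annihilator of the vectors $u_e$ has dimension at least $N-n=n$. An arbitrarily small change inside this annihilator therefore makes the $\tilde u_e$ linearly independent. Choose $y_e$ with $\tilde u_e\cdot y_{e'}=\delta_{ee'}$. Then $\tilde u_e\cdot(u_{e'}+\eta y_{e'})=\eta\,\delta_{ee'}$, and the claim follows by continuity.

Now fix $\Gamma\in\cG_{ab}$, and let $d_v\ge2$ be the number of edges entering $v$. Since $\sum_vd_v=a+b\le N$, we can choose disjoint sets $I_v$ of $d_v$ sites. Let $u_e$ be the indicator function of $I_{e_-}$. Let $\tilde u_e$ be supported on $I_{e_+}$, with the $d_{e_+}$-th roots of unity as entries, in an order that depends only on the vertex. Then all $\tilde u_e\cdot u_{e'}$ vanish, so $Q(u,\tilde u)=0$.

Consider a vertex of any $\Gamma'\in\cG_{ab}$, with $j$ heads and $j$ tails. Its factor in Eq.~(\ref{w}) is zero unless all these heads and tails belong to one vertex $v$ of $\Gamma$. In that case $j\le d_v$, and the factor is $\sum_{\zeta^{d_v}=1}\zeta^j$. This is $d_v$ if $j=d_v$ and zero otherwise. Hence $w_{\Gamma'}(u,\tilde u)=\delta_{\Gamma\Gamma'}\prod_vd_v$, and $\gamma_\Gamma=0$. $\square$

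\medskip
By Lemma 1 we can pick finitely many frames $u^{i}$ and solve a finite linear system for complex numbers $c_{\Gamma i}$ with
\begin{equation}
\sum_ic_{\Gamma i}\,w_{\Gamma'}(u^{i})=\delta_{\Gamma\Gamma'},\qquad\Gamma,\Gamma'\in\cG_{ab}.
\label{dual}
\end{equation}
These data depend only on $n$ and on the type. For a frame $u$ and labels $k=(k_e)$, let $B(u,k)$ be the boundary condition in which $u_e$ has the label $k_e$. The frame is completed to orthonormal bases in a fixed way, and the added orbitals have the label $*$.

\medskip\noindent
{\bf Lemma 2.} {\it Let $\nu_0$ be any rule, and put $\Delta^0_\Gamma=m^\infty_\Gamma-m^{\nu_0}_\Gamma$. There is a rule $\nu$ satisfying Eq.~(\ref{design}) such that $\nu-\nu_0$ is the real part of a finite linear combination of terms
\begin{equation}
\int\delta_{B(u,p(k))}\;d\Delta^0_\Gamma(k).
\label{term}
\end{equation}
Here $\Gamma$ has at most $n$ edges of each spin, and each component of $p(k)$ is either one of the $k_e$ or $*$. The coefficients, the frames $u$ and the maps $p$ depend only on $n$.}

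\medskip\noindent{\it Proof.}
It is enough to prove Eq.~(\ref{design}) for reduced graphs and for functions with $\varphi_e(*)=0$. Indeed, write $\varphi_e=\varphi_e(*)+[\varphi_e-\varphi_e(*)]$ and expand. Every term with a constant function or with a non-reduced graph loses an edge under (R1) or (R2), so induction on the number of edges applies. We assume $\varphi_e(*)=0$ from now on, and allow complex weights for the moment.

For $A\subset\cE$, let $k^A$ be $k$ with the entries outside $A$ replaced by $*$. For $\Gamma\in\cG_{ab}$ set
\begin{equation}
D_{\Gamma,k}=\frac1{a!\,b!}\sum_ic_{\Gamma i}\sum_{A\subset\cE}(-1)^{|\cE\setminus A|}\,\delta_{B(u^i,k^A)} .
\end{equation}
Let $\Gamma'$ have type $(a',b')$. In $B(u,k^A)$ we have $\varphi(K_\sigma)=\sum\varphi(k_e)u_eu_e^\dagger$, summed over the $e\in A$ of spin $\sigma$. So $S_{B(u,k^A)}(\Gamma',\varphi)$ is a sum over spin-preserving maps $\pi$ from the edges of $\Gamma'$ to $A$. The alternating sum over $A$ retains only the maps onto $\cE$. Therefore $D_{\Gamma,k}$ contributes nothing unless $a'\ge a$ and $b'\ge b$.

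If $\Gamma'\in\cG_{ab}$, the retained maps are permutations. Let $\pi\Gamma'$ be $\Gamma'$ with each edge $e$ renamed $\pi(e)$. Then Eq.~(\ref{dual}) gives
\begin{equation}
S_{D_{\Gamma,k}}(\Gamma',\varphi)=\frac1{a!\,b!}\sum_\pi\delta_{\Gamma,\pi\Gamma'}\prod_e\varphi_e(k_{\pi(e)}).
\label{SD}
\end{equation}

Start from $\nu=\nu_0$ and treat the types in order of increasing $a+b$. At type $(a,b)$, let $\Delta_\Gamma=m^\infty_\Gamma-m^\nu_\Gamma$ be the current discrepancy, and replace $\nu$ by
\begin{equation}
\nu+\sum_{\Gamma\in\cG_{ab}}\int D_{\Gamma,k}\;d\Delta_\Gamma(k).
\label{step}
\end{equation}
This leaves the types treated earlier unchanged. By Eq.~(\ref{SD}), it changes $S_\nu(\Gamma',\varphi)$ for $\Gamma'\in\cG_{ab}$ by
\[
\frac1{a!\,b!}\sum_\pi\int\prod_e\varphi_e(k_{\pi(e)})\,d\Delta_{\pi\Gamma'}(k)=\int\prod_e\varphi_e(k_e)\,d\Delta_{\Gamma'}(k).
\]
The equality holds because renaming the edges only permutes the coordinates of $\Delta$. The right side is the missing amount, so Eq.~(\ref{design}) holds after the last step.

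The graph measures of a term (\ref{term}) are finite linear combinations of images of $\Delta^0_\Gamma$ under maps of the same kind as $p$. By induction the same is true of each $\Delta_\Gamma$. Every step (\ref{step}) therefore adds only terms of the form (\ref{term}).

Finally, complex conjugation of $S_B$ or $S_\infty$ amounts to reversing all edges and conjugating the $\varphi_e$. So $\bar\nu$ satisfies Eq.~(\ref{design}) as well, and we may take the real part. $\square$

\medskip
The next lemma will show that the added terms do not spoil the expansion in the hopping.

\medskip\noindent
{\bf Lemma 3.} {\it If $r_e\in\mathbb Z^d$ and $\sum_e|r_e|<2\ell$, then $\exp(i\sum_ek_e\cdot r_e)$ has the same average over $\cF(\Gamma)$ and over $\cF_\Lambda(\Gamma)$.}

\medskip\noindent{\it Proof.}
The averages differ only if this character is trivial on $\cF_\Lambda$ but not on $\cF$. Any integer flow becomes nonnegative after adding a constant, and a nonnegative integer flow is a sum of directed cycles. So $\cF$ is generated by flows that are constant on a directed cycle and zero elsewhere. Some directed cycle $C$ thus has $R=\sum_{e\in C}r_e\ne0$. Triviality on $\cF_\Lambda$ gives $R\in\Lambda$ and $\sum_er_e=0$. The edges outside $C$ then sum to $-R$, and $\sum_e|r_e|\ge2|R|\ge2\ell$. $\square$

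\section*{results}

Apply Lemma 2 with the IBC as $\nu_0$. The resulting estimate is
\begin{equation}
f_{\Lambda,n}=f_\Lambda+\sum_\Gamma\Big[\langle\Phi_\Gamma\rangle_{\cF(\Gamma)}-\langle\Phi_\Gamma\rangle_{\cF_\Lambda(\Gamma)}\Big].
\label{main}
\end{equation}
The sum is finite, and the brackets are Haar averages. Each $\Phi_\Gamma(k)$ is a finite real linear combination of grand potentials $F(B(u,p(k)))$ of Hubbard clusters with $2n$ sites. Its coefficients depend only on $n$.

\medskip\noindent
{\bf Theorem 1.} {\it Let $n\ge1$.
\begin{enumerate}
\item[(a)] For every $d$, $\Lambda$, $\epsilon_\sigma$, $\mu$ and $T>0$, the estimate $f_{\Lambda,n}$ is exact through $U^n$.
\end{enumerate}
For nearest-neighbour hopping the following hold as well.
\begin{enumerate}
\item[(b)] For every real $U$ and $T>0$, the coefficient of $t^j$ is exact for $j\le\max(n,2\ell-1)$.
\item[(c)] For $\Lambda=L\mathbb Z^d$ there is a constant $C_n$, depending only on $n$, such that
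\[
|f_{\Lambda,n}-f_\Lambda|\le C_n\,d\,t/L^2
\]
for all real $U,\mu$ and all $T\ge0$. In particular $f_{\Lambda,n}\to f$ as $L\to\infty$.
\item[(d)] For $\Lambda=L\mathbb Z^d$ and given $d,t,\mu$ and $T>0$, there are $U_0>0$, $C$ and $\theta<1$, independent of $L$, such that
\[
|f_{\Lambda,n}-f|\le C\,|U|^{n+1}\,\theta^{2L}\qquad(|U|<U_0).
\]
\end{enumerate}
If the orbitals labelled $*$ are deleted, each added cluster has at most $n$ orbitals per spin, hence a Hilbert space of dimension at most $4^n$. All statements remain true, with $j\le2\ell-1$ in (b).}

\medskip\noindent{\it Proof.}
Part (a) follows from Eqs.~(\ref{wick}) and (\ref{design}).

(b) The exact coefficient of $t^j$ is the limit of that of $f_\Lambda$ as $\ell\to\infty$. By Eq.~(\ref{wick}), the coefficient of $U^mt^j$ is a combination of sums $S(\Gamma,\varphi)$ with $\varphi_e=(\epsilon/t)^{j_e}$ and $\sum_ej_e=j$. The product of these functions contains only harmonics with $\sum_e|r_e|\le j$. By Lemma 3, the coefficient for $f_\Lambda$ is the lattice one when $j<2\ell$. The coefficient of $t^j$ in $\Phi_\Gamma$ is a polynomial of degree $j$ in the $\epsilon(k_e)/t$. So by Lemma 3 the sum in Eq.~(\ref{main}) does not contribute for $j<2\ell$.

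For $j\le n$, contract the edges with $j_e=0$. At most $n$ edges remain, and Eq.~(\ref{design}) applies. In both cases the coefficients of $t^j$ agree to all orders in $U$. They are real analytic in $U$ on the whole real line, so they agree for every $U$.

(c) Choose a spanning tree of $\Gamma$. The momenta on the other edges, at most $2n$ in number, are free coordinates on $\cF(\Gamma)$. Every $k_e$ is a combination of them with coefficients $0,\pm1$. At fixed $\alpha$, the average over $\cF_\Lambda$ is a shifted $L$-point trapezoidal rule in each of at most $2nd$ real variables.

Let $y$ be one of these variables, and let $F(y)$ be one of the grand potentials in $\Phi_\Gamma$. At most $2n$ orbital energies depend on $y$, so $\|H''(y)\|\le4nt$. The grand potential is concave in $H$, which gives $F''\le\langle H''\rangle\le4nt$. Since $F$ is periodic, $\int_0^{2\pi}|F''|\,dy\le16\pi nt$. Its $p$-th Fourier coefficient is therefore at most $8nt/p^2$ in modulus. The trapezoidal error is at most
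\[
\sum_{j\ne0}\frac{8nt}{(jL)^2}=\frac{8\pi^2nt}{3L^2}.
\]
Replacing the sums by integrals one variable at a time proves the bound for $T>0$, and $T=0$ follows by continuity. Cutting the boundary bonds shows that $f_\Lambda-f=O(dt/L)$.

(d) By (W) and compactness, there are $U_0>0$ and a convex complex neighbourhood $D$ of $[0,t]$ with the following property. As a function of $U$ and of the hopping, $f_\Lambda$ is analytic and bounded on $\{|U|<U_0\}\times D$, uniformly in $L$. By Vitali's theorem so is $f$. A perturbation $V$ changes a partition function by a relative amount of at most $e^{\beta\|V\|}-1$. After shrinking the domain, the $\Phi_\Gamma$ are therefore analytic and bounded there too, uniformly in $k$.

Hence $f_{\Lambda,n}-f$ is bounded on this domain by some $M$ independent of $L$. By (a) and (b) it vanishes to order $n+1$ at $U=0$ and to order $2L$ at zero hopping. Let $\psi$ map $D$ conformally onto the unit disc with $\psi(0)=0$. The Schwarz lemma in each variable gives the bound $M(|U|/U_0)^{n+1}|\psi(t)|^{2L}$.

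In the variant with deleted orbitals, only the case $j\le n$ of (b) is affected. $\square$

\medskip
Part (a) is an identity in $T$ and $\mu$, so the density, the entropy and the specific heat are also exact through $U^n$. One could obtain (a) by adding to $f_\Lambda$ the first $n$ Taylor terms of $f-f_\Lambda$. That correction would have to be computed from diagrams for each $T$ and $\mu$, and it grows without bound with $U$. The correction in Eq.~(\ref{main}) needs only cluster spectra and obeys the uniform bound (c).

\medskip\noindent{\it The first two orders in closed form.}
Let $n_F$ be the Fermi function, and let $\bar n_\sigma(\alpha)=N_s^{-1}\sum_{q\in\Lambda^*}n_F(\epsilon_\sigma(\alpha+q))$. The first-order term of $f_\Lambda$ is $U\int d\alpha\,\bar n_\up\bar n_\dn$. For equal dispersions, its error is $U$ times the variance of $\bar n(\alpha)$. The estimate $f^{\up\dn}_\Lambda$, obtained by integrating over independent twists $\alpha_\up,\alpha_\dn$, is exact at this order.

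Now assume $\epsilon_\sigma(-k)=\epsilon_\sigma(k)$. Take two sites with the orbitals $(1,\pm1)/\sqrt2$. Give these the momenta $k,k+q$ for spin up and $p,p+q$ for spin down. Let $F_2(q)$ be the grand potential of this dimer, averaged over $k$ and $p$. Then
\begin{equation}
f^{\up\dn}_\Lambda+\int dq\,F_2(q)-\frac1{N_s}\sum_{q\in\Lambda^*}F_2(q)
\label{second}
\end{equation}
is exact through $U^2$.

To see this, note that at orders $U^0$ and $U^1$ the function $F_2$ does not depend on $q$. For the second order define
\begin{align*}
\Pi_\sigma(q,\tau)&=-\int dk\,g(\epsilon_\sigma(k+q),\tau)\,g(\epsilon_\sigma(k),-\tau),\\
C_\sigma(q)&=\int dk\,n_F(\epsilon_\sigma(k+q))\,n_F(\epsilon_\sigma(k)),\\
b(q)&=-\frac12\int_0^\beta d\tau\,\big[\Pi_\up(q,\tau)\Pi_\dn(q,\tau)+\Pi_\up(0,\tau)C_\dn(q)+C_\up(q)\Pi_\dn(0,\tau)\big].
\end{align*}
All three are even in $q$, and the terms of $b$ are the three second-order diagrams. The coefficient of $U^2$ in $f$ is $\int b\,dq$. In $f^{\up\dn}_\Lambda$ the two twist averages factorize, and the coefficient is $N_s^{-1}\sum_{\Lambda^*}b(q)$.

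On the dimer, the two cluster momentum transfers give the averaged bubbles $\Pi_\sigma(0,\tau)$ and $\frac12[\Pi_\sigma(q,\tau)+\Pi_\sigma(-q,\tau)]=\Pi_\sigma(q,\tau)$. The averaged square of the density is $\frac12[C_\sigma(0)+C_\sigma(q)]$. The coefficient in $F_2(q)$ is therefore $b(0)+b(q)$, which proves the claim.

For nearest-neighbour hopping and $\Lambda=L\mathbb Z^d$, the argument for (c) bounds the dimer correction by $8\pi^2dt/(3L^2)$, for all $U$ and $T$.

\medskip\noindent{\it Limits of the method.}
The size of the clusters and the signs of the weights are both forced.

\medskip\noindent
{\bf Theorem 2.} {\it Suppose that, at one value of $T>0$ and $\mu$, a rule $\nu$ is exact through $U^n$ for all pairs of even dispersions $\epsilon_\up,\epsilon_\dn$.
\begin{enumerate}
\item[(a)] If every cluster has at most $M$ undeleted orbitals of spin up, then $n\le M$.
\item[(b)] If $\nu\ge0$ and no orbitals are deleted, then $n\le1$.
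\end{enumerate}}

\noindent{\it Proof.}
By uniform approximation, exactness extends to continuous even dispersions. Let $\chi_1,\dots,\chi_m$ be continuous even functions with disjoint supports, and take
\[
\epsilon_\up=\mu+\sum_ja_j\chi_j,\qquad \epsilon_\dn=\mu-T\ln z .
\]
On a cluster without deleted orbitals the down electrons do not move. The term of $F$ linear in $z$ is then $-Tz\sum_xR_x$. Here $R_x$ is the factor by which a potential $U$ at site $x$ changes the partition function of the up electrons. Put $\rho_x=\sum_j|u_{\up j}(x)|^2\delta_{k_{\up j}}$. The formula for a rank-one perturbation of a determinant gives
\[
R_x=e^{-\beta U/2}\prod_\omega\Big[1-U\int\frac{d\rho_x(k)}{i\omega-\epsilon_\up(k)+\mu}\Big],
\]
with the fermionic Matsubara frequencies taken in pairs $\pm\omega$.

Since the supports are disjoint, the integral equals $1/(i\omega)-\omega^{-2}\sum_ja_j\int\chi_j\,d\rho_x$, up to terms containing some $a_j^2$. The coefficient of $U^ma_1\cdots a_m$ in $R_x$ is therefore $m!\,\kappa_m\prod_j\int\chi_j\,d\rho_x$. Here $\kappa_m>0$ is the $m$-th elementary symmetric function of the numbers $\omega^{-2}$. For the infinite lattice, taken as a limit of tori, the same formula holds per site with $d\rho_x=dk$.

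(a) Take $m=M+1$ and $\int\chi_j\,dk\neq0$. The lattice coefficient of $U^ma_1\cdots a_m$ is then not identically zero in $z$. Each cluster, with or without deleted orbitals, depends on at most $M$ of the $a_j$. Its coefficient of $a_1\cdots a_m$ vanishes, so the rule is not exact at order $M+1$.

(b) Suppose $n\ge2$. Identify $k$ with $-k$, and put $\eta=\int d\nu\sum_x\rho_x\otimes\rho_x$. Exactness for $m=0$ shows that $\eta$ has total mass $\int N\,d\nu=1$. Exactness for $m=2$ shows that $\eta=dk\otimes dk'$ off the diagonal. This part already has mass one, so the diagonal has mass zero. But each $\rho_x$ is a probability measure with at most $N$ atoms, so $\rho_x\otimes\rho_x$ gives the diagonal a mass of at least $1/N$. This contradicts $\nu\ge0$. $\square$

\medskip
Apply Lemma 2 with $\nu_0=0$ and deleted orbitals. It gives a rule that is exact through $U^n$ with $n$ orbitals per spin. By Theorem 2, this is the minimum. Without deletion, the minimal number of sites lies between $n$ and $2n$. For even dispersions it equals $n$ when $n=1,2$, as $f_\Lambda^{\up\dn}$ and Eq.~(\ref{second}) with $N_s=1$ show. Part (b) applies to every positive average over twists, cluster shapes or sets of cluster momenta chosen independently of the dispersion.

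\medskip\noindent{\it Other starting points.}
The construction can also be applied to a linked-cluster expansion.

\medskip\noindent
{\bf Corollary 1.} {\it For nearest-neighbour hopping and $N\ge2$, there is a signed average of Hubbard clusters with at most $N$ sites that is exact through $U^{\lfloor N/2\rfloor}$ and, for every $U$, through $t^N$. Its weights do not depend on $t$, $U$, $T$ or $\mu$.}

\medskip\noindent{\it Proof.}
Lemma 2 uses no property of $\TT$ as a set of labels. Label the orbitals instead by $\epsilon/t\in[-2d,2d]$, take $*=0$, and replace $m^\infty_\Gamma$ by its image under $k_e\mapsto\epsilon(k_e)/t$. Let $n=\lfloor N/2\rfloor$. For $\nu_0$ take the site expansion \cite{rigol06},
\[
\nu_0=\sum_{Y}\sum_{Y'\subset Y}(-1)^{|Y\setminus Y'|}\,\delta_{Y'} .
\]
Here $Y$ runs over the translation classes of connected sets of at most $N$ sites, and $Y'$ is taken with open boundaries.

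With $\varphi_e=(\epsilon/t)^{j_e}$, the sum $S(\Gamma,\varphi)$ counts, up to a sign, the drawings of $\Gamma$ in which each edge $e$ is a walk of $j_e$ steps. The alternating sum retains the drawings that visit exactly the sites of $Y$. Following an Euler circuit of $\Gamma$, a drawing is a closed walk of length $j=\sum_ej_e$, so it visits at most $\max(1,j)$ sites. Hence $\Delta^0_\Gamma$ annihilates all polynomials of degree at most $N$. As in the proof of Theorem 1(b), $\nu_0$ is exact through $t^N$, and the terms (\ref{term}) do not contribute up to that order. $\square$

\medskip
At weak coupling the error can also be made to fall geometrically in the number of orbitals. For comparison, the exponent in Theorem 1(d) is the linear size $L=N_s^{1/d}$.

\medskip\noindent
{\bf Corollary 2.} {\it There is a sequence of rules with at most $n$ undeleted orbitals per spin such that, whenever $T>0$ and $f$ is analytic on $|U|\le U_1$, the error is $O((|U|/U_1)^{n+1})$ for real $|U|<U_1$ as $n\to\infty$.}

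\medskip\noindent{\it Proof.}
Let $f_n(U)$ be the estimate from Lemma 2 with $\nu_0=0$ and deleted orbitals. Let $P_n$ be the Taylor polynomial of $f$ of degree $n$. The $U$-derivatives of a cluster grand potential are time-ordered cumulants of a bounded operator. So $|f_n(U)-P_n(U)|\le A_nT|\beta U|^{n+1}$ for real $U$, with $A_n$ depending only on $n$.

Let $0\le\lambda\le1$. Give each undeleted orbital $u$ a new site $s$ of its own, and replace $u$ by $\lambda^{1/4}u+(1-\lambda^{1/2})^{1/2}s$. A new site is reached by only one spin, so this replaces $U$ by $\lambda U$. Thus $f_n(\lambda U)$ is also the estimate of a rule.

Extrapolate polynomially from the nodes $\lambda=\delta i/n$, $i=0,\dots,n$, to $\lambda=1$. The weights are $O(\delta^{-n})$ and reproduce $P_n(U)$ exactly, while the remainders at the nodes are $O(\delta^{n+1})$. For a small $\delta$ depending only on $n$, the result is within $T|\beta U|^{n+1}/(n+1)!$ of $P_n(U)$. Cauchy's estimate for $f-P_n$ completes the proof. $\square$

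\medskip
These last rules in effect sum the perturbation series, and we claim no advantage in cost over diagrammatic methods \cite{rossi17}.

In conclusion, the exactness of the IBC at $U=0$ extends to any order in $U$ once matrix twists and signed weights are admitted. The extension keeps the accuracy in the hopping and the convergence at every coupling and temperature, and it needs the smallest possible number of orbitals. We have not estimated how the weights and the constants $C_n$ grow with $n$, and we have made no numerical test. At intermediate coupling, Theorem 1(c) limits the size of the correction but does not show that it reduces the error. Equation (\ref{second}) is the natural case to test, since beyond a second twist it needs only a sixteen-dimensional Hamiltonian.

\end{document}
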